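\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb,esint,booktabs}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}^-_{n,\kappa,i_0,V}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Universal finite VDM]{Universal Embeddings by the Truncated Vector Diffusion Map under a Lower Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wu proved that finitely many eigenvector fields of the connection Laplacian embed a closed Riemannian manifold. They conjectured that the number needed is bounded in terms of the dimension, a two-sided Ricci bound, the injectivity radius and the volume. We prove the conjecture with a lower Ricci bound only: if $\Ric\ge-\kappa$, $\inj\ge i_0$ and $\Vol\le V$, then $C(n)V(i_0^{-n}+\kappa^{n/2})$ eigenvector fields suffice. This order is optimal when $\kappa i_0^2\le1$. We also show that the embedding can be made almost isometric, uniformly on this class. The injectivity radius bound may be replaced by almost Euclidean volume at one scale. It may not be replaced by an arbitrary lower volume bound: in every dimension $n\ge7$ we construct noncollapsed manifolds of nonnegative Ricci curvature and bounded diameter that need arbitrarily many eigenvector fields, and arbitrarily many eigenfunctions.
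\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In manifold learning, a high dimensional dataset is modeled as a sample from a Riemannian manifold, and one looks for coordinates on that manifold which can be computed from the sample. Eigenmaps \cite{BN} and diffusion maps \cite{CL} use the eigenfunctions of the Laplace--Beltrami operator for this purpose. Their theoretical basis is the embedding into $\ell^2$ of B\'erard, Besson and Gallot \cite{BBG}, which involves all the eigenfunctions.

A computation produces only finitely many eigenfunctions, so one needs to know how many are enough. Jones, Maggioni and Schul \cite{JMS} obtained local charts from eigenfunctions. Bates \cite{Ba} and Portegies \cite{Po} then bounded the number needed for a global embedding in terms of the dimension, a lower Ricci bound, the injectivity radius and the volume. Portegies also made the embedding almost isometric.

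The vector diffusion map (VDM) of Singer and Wu \cite{SW} is the analogue for the connection Laplacian $L=\nabla^*\nabla$ on the tangent bundle. Let $0\le\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L$, and let $X_1,X_2,\dots$ be any corresponding orthonormal basis of eigenvector fields. The VDM and the truncated VDM (tVDM) are
\[
V_t=\big(e^{-(\lambda_i+\lambda_j)t/2}\langle X_i,X_j\rangle\big)_{i,j=1}^\infty,\qquad
V_t^{N^2}=\big(e^{-(\lambda_i+\lambda_j)t/2}\langle X_i,X_j\rangle\big)_{i,j=1}^N .
\]
The VDM embeds the manifold into $\ell^2$ \cite{SW,Wu}. The main theorem of Lin and Wu \cite{LW} says that, for each closed manifold, the tVDM is an embedding for all $N$ beyond some $N_0$. They conjectured that one $N_0$ works for all $n$-manifolds with $|\Ric|\le\kappa$, $\inj\ge i_0$ and $\Vol\le V$.

The closest later work we know is that of Lin \cite{Lin}, who assumes in addition that $|\nabla\Ric|\le\kappa$. That paper constructs almost isometric embeddings from uniformly truncated heat kernels. These maps are linear images of the tVDM, so the conjecture follows under the additional assumption. An almost isometry statement for the tVDM itself is not obtained there.

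\subsection{Our contribution}
For $n\ge2$, $\kappa\ge0$ and $i_0,V>0$, set
\[
\cM=\{(M^n,g)\text{ closed}:\ \Ric\ge-\kappa,\ \inj(M)\ge i_0,\ \Vol(M)\le V\}
\]
and $\rho_0=\min\{i_0,\kappa^{-1/2}\}$. This is the class used by Bates and Portegies, and it contains the class in the conjecture.

\begin{thm}[Universal embedding]\label{thm:emb}
There is a constant $C(n)$ such that $V_t^{N^2}$ is a smooth embedding for every $(M,g)\in\cM$, every $t>0$ and every
\[
N\ge C(n)\,V\rho_0^{-n}.
\]
\end{thm}

When $\kappa i_0^2\le1$, flat tori show that this bound is optimal up to the value of $C(n)$ (Proposition \ref{prop:tori}). For small diffusion times we also control the distortion.

\begin{thm}[Almost isometry]\label{thm:iso}
For $0<\epsilon\le\frac12$ there is $\tau=\tau(n,\epsilon)>0$ with the following property. If $(M,g)\in\cM$, $0<t\le\tau\rho_0^2$ and $N\ge C(n)V\big(t^{-1}\log\frac1\epsilon\big)^{n/2}$, then
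\[
\Psi=\big(t(4\pi t)^n/n\big)^{1/2}\,V_t^{N^2}
\]
is an embedding, and $(1-\epsilon)|\xi|\le|d\Psi(\xi)|\le(1+\epsilon)|\xi|$ for all $\xi\in TM$.
\end{thm}

Under a lower Ricci bound, the natural hypothesis is a lower bound on the volume, which is much weaker than one on the injectivity radius. The next two theorems describe what happens under such a hypothesis. We write $\omega_n$ for the volume of the Euclidean unit ball.

\begin{thm}[Embedding under volume bounds]\label{thm:vol}
Let $(M^n,g)$ be closed and let $t>0$.
\begin{itemize}
\item[(a)] There is $\delta=\delta(n)>0$ with the following property. If, for some $\rho>0$, we have $\Ric\ge-\delta\rho^{-2}$ and $\Vol B_\rho(x)\ge(1-\delta)\omega_n\rho^n$ for all $x$, then $V_t^{N^2}$ is a smooth embedding for all $N\ge C(n)\Vol(M)\rho^{-n}$.
\item[(b)] If $\Ric\ge-(n-1)$, $\diam(M)\le D$ and $\Vol(M)\ge v>0$, then for every $N$ the map $V_t^{N^2}$ embeds an open set whose complement has volume at most $C(n,D,v)N^{-2/n}$.
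\end{itemize}
\end{thm}

\begin{thm}[Noncollapsing is not enough]\label{thm:counter}
For every $n\ge7$ there are $D,v>0$ with the following property. For every $N$, the manifold $S^3\times S^4\times T^{n-7}$ carries a smooth metric with
\[
\Ric\ge0,\qquad \diam\le D,\qquad \Vol\ge v,
\]
and a closed geodesic on which $V_t^{N^2}$ is constant for every $t>0$. The first $N$ eigenfunctions of the Laplace--Beltrami operator are also constant on this geodesic.
\end{thm}

So for $n\ge7$ the injectivity radius cannot be replaced by a lower volume bound, either in Theorem \ref{thm:emb} or in the theorems of Bates and Portegies.

The obstacle in \cite{LW} is the lack of a uniform heat kernel expansion, and our proof of Theorem \ref{thm:emb} uses no expansion. As in Kodaira's embedding theorem, we show that there are enough sections to prescribe a $1$-jet, or the values at two points. We construct low frequency vector fields that are nearly affine at one scale, and a three ball inequality carries their nondegeneracy to all smaller scales. For harmonic functions, arguments of this type appear in the work of Ding \cite{Di} and Xu \cite{Xu} and in the transformation theorem of Cheeger, Jiang and Naber \cite{CJN}. See also \cite{WZ} for eigenfunction maps on manifolds close to a sphere, and \cite{Ho} for spectral convergence of the connection Laplacian under two-sided Ricci bounds.

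Theorem \ref{thm:counter} builds on two known constructions: the cones with slowly varying cross-section of Colding and Naber \cite{CN}, and the equivariant twisting of Ricci positive metrics on $S^3\times S^3$ of Bru\`e, Naber and Semola \cite{BNS}. The new ingredient is a single twist that can be repeated indefinitely. Each repetition raises the weights of a circle action without any loss of volume.

\subsection{Organization}
Section \ref{sec:back} fixes the notation and states the results we quote. Section \ref{sec:int} proves an interpolation theorem for eigenvector fields, from which Section \ref{sec:emb} deduces Theorems \ref{thm:emb} and \ref{thm:vol}. Section \ref{sec:iso} proves Theorem \ref{thm:iso}. Section \ref{sec:ex} contains the examples, including the proof of Theorem \ref{thm:counter}, and can be read independently.

\section{Background Material and Notation}\label{sec:back}

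Manifolds are smooth and connected, of dimension $n\ge2$, and are closed unless stated otherwise. Constants $c,C>0$ depend only on $n$ unless indicated. When we multiply a metric by $r^{-2}$, we multiply vector fields by $r$, so that their lengths do not change.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$L=\nabla^*\nabla$ & connection Laplacian (nonnegative)\\
$\Delta=\dv\nabla$ & Laplace--Beltrami operator (nonpositive)\\
$E_\Lambda$ & span of the $X_i$ with $\lambda_i\le\Lambda$\\
$k_{TM}$, $k_M$ & kernels of $e^{-tL}$ and $e^{t\Delta}$\\
$B_r(x)$, $\BB_r$ & geodesic ball, Euclidean ball about $0$\\
$H_X(x,r)$ & $\big(\fint_{B_r(x)}|X|^2\big)^{1/2}$, also used on $\RR^n$\\
$\cP$ & space of affine maps $\RR^n\to\RR^n$\\
\bottomrule
\end{tabular}
\caption{Notation}
\end{table}

Expanding in eigenvector fields gives \cite{SW}
\begin{equation}\label{eq:HS}
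\langle V_t(x),V_t(y)\rangle=\|k_{TM}(t,x,y)\|_{HS}^2 .
\end{equation}
By semigroup domination \cite{HSU}, the operator norm of $k_{TM}(t,x,y)$ is at most $k_M(t,x,y)$. In particular $e^{-tL}$ is a contraction of $L^\infty$. If $\Ric\ge-r^{-2}$, the Li--Yau bound \cite{LY} gives
\begin{equation}\label{eq:heat}
\sum_ie^{-\lambda_ir^2}|X_i(x)|^2\le n\,k_M(r^2,x,x)\le\frac{C}{\Vol B_r(x)} .
\end{equation}
Integrating over $M$, we obtain
\begin{equation}\label{eq:count}
\dim E_{r^{-2}}\le C\int_M\frac{dx}{\Vol B_r(x)} .
\end{equation}

We use the harmonic radius estimate of Anderson and Cheeger with Sobolev exponent $4n$, in scale invariant form.

\begin{thm*}[{\cite{AC}; see also \cite[Theorem 11]{HH}}]
For $Q>1$ there is $c(n,Q)>0$ with the following property. If $(M,g)\in\cM$, $x\in M$ and $r\le c(n,Q)\rho_0$, then $B_r(x)$ has harmonic coordinates $u$, with $u(x)=0$, in which
\begin{equation}\label{eq:AC}
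Q^{-1}\delta_{ab}\le g_{ab}\le Q\delta_{ab},\qquad r^{3/4}\|\partial g\|_{L^{4n}}\le Q-1 .
\end{equation}
\end{thm*}

The image of this chart contains $\BB_{r/\sqrt Q}$. Hence
\begin{equation}\label{eq:ACvol}
\Vol B_r(x)\ge Q^{-n}\omega_nr^n\qquad\text{for }r\le c(n,Q)\rho_0 .
\end{equation}

We call $x\in M$ \emph{$(\delta,\rho)$-regular} if
\[
\Ric\ge-\delta\rho^{-2}\text{ on }M\qquad\text{and}\qquad\Vol B_\rho(x)\ge(1-\delta)\omega_n\rho^n .
\]
A sequence of pointed manifolds $(M_k,g_k,x_k)$ is \emph{flattening} if $x_k$ is $(\delta_k,\rho_k)$-regular with $\delta_k\to0$ and $\rho_k\to\infty$. It remains flattening if $g_k$ is replaced by $r_k^{-2}g_k$ with $r_k$ bounded above. By the Bishop--Gromov inequality, $\Vol B_r(x_k)\to\omega_nr^n$ for every $r$.

The next statement collects volume rigidity and volume convergence \cite{Co}, the existence of harmonic splitting maps \cite{CC96} (see also \cite[Section 1]{ChN}), and Rellich's theorem on converging spaces \cite{AH}.

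\begin{thm*}
A flattening sequence converges to $(\RR^n,0)$ in the pointed measured Gromov--Hausdorff sense. After passing to a subsequence, there are $R_k\to\infty$ and harmonic maps $u_k:B_{R_k}(x_k)\to\RR^n$, with $u_k(x_k)=0$, that have the following properties.
\begin{itemize}
\item[(i)] The fields $e_a=\nabla u_k^a$ satisfy $|e_a|\le C$ and
\[
\int_{B_{R_k}(x_k)}|\langle e_a,e_b\rangle-\delta_{ab}|^2+|\nabla e_a|^2\to0 .
\]
\item[(ii)] $\sup_{x,y}\big||u_k(x)-u_k(y)|-d(x,y)\big|\to0$, and $\int\varphi\circ u_k\to\int_{\RR^n}\varphi$ for all $\varphi\in C_c(\RR^n)$.
\item[(iii)] If functions $f_k$ are bounded in $H^1(B_R(x_k))$, there are a subsequence and $f\in L^2(\BB_R)$ such that
\[
\|f_k-\varphi\circ u_k\|_{L^2(B_r(x_k))}\to\|f-\varphi\|_{L^2(\BB_r)}
\]
for all $r<R$ and $\varphi\in C(\RR^n)$.
\end{itemize}
\end{thm*}

The last result is needed only for Theorem \ref{thm:vol}(b). A ball $B_s(x)$ is \emph{$(n-1,\epsilon)$-symmetric} if it is within Gromov--Hausdorff distance $\epsilon s$ of the $s$-ball about a vertex of some metric cone $\RR^{n-1}\times C(Z)$.

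\begin{thm*}[{\cite[Theorem 1.7]{CJN}}]
Suppose that $\Ric\ge-(n-1)$ and $\Vol B_1(x_0)\ge v>0$. The set of $x\in B_1(x_0)$ for which no $B_s(x)$ with $r\le s<1$ is $(n-1,\epsilon)$-symmetric has volume at most $C(n,v,\epsilon)r^2$.
\end{thm*}

\section{Universal Interpolation by Eigenvector Fields}\label{sec:int}

Theorems \ref{thm:emb} and \ref{thm:vol} follow from a linear statement, which is the goal of this section.

\begin{thm}[Interpolation at regular points]\label{thm:int}
There are $\delta=\delta(n)\in(0,\frac12]$ and $\Lambda=\Lambda(n)\ge1$ with the following property. Let $x\in M$ be $(\delta,\rho)$-regular, and put $E=E_{\Lambda\rho^{-2}}$.
\begin{itemize}
\item[(a)] The map $X\mapsto(X(x),\nabla X(x))$ from $E$ to $T_xM\oplus\operatorname{End}(T_xM)$ is onto.
\item[(b)] If $y\ne x$ is also $(\delta,\rho)$-regular, the map $X\mapsto(X(x),X(y))$ from $E$ to $T_xM\oplus T_yM$ is onto.
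\end{itemize}
\end{thm}

The proof has three steps. Lemmas \ref{lem:comm} and \ref{lem:cpt} compare $L$ with the Euclidean Laplacian in integral norms. Lemma \ref{lem:three} turns integral information at one scale into a bound on the order of vanishing at a point. Lemma \ref{lem:affine} constructs the low frequency fields to which this bound is applied.

Consider a flattening sequence with maps $u_k$ as in Section \ref{sec:back}. For a continuous $\RR^n$-valued function $\varphi$, put
\[
T_k\varphi=\sum_a(\varphi^a\circ u_k)\,e_a .
\]
If $\varphi\in C_c^\infty(\RR^n;\RR^n)$ and $k$ is large, $T_k\varphi$ extends by zero to a smooth vector field on $M_k$. By (i) and (ii), it is bounded in $H^1$, and
\[
\|T_k\varphi\|_2\to\|\varphi\|_2,\qquad\|T_k\varphi\|_\infty\le C\|\varphi\|_\infty .
\]
For vector fields $Y_k$ and a continuous $h:\BB_R\to\RR^n$, we write \emph{$Y_k\to h$ on $\BB_R$} if $\|Y_k-T_kh\|_{L^2(B_r(x_k))}\to0$ for all $r<R$. We allow $R=\infty$. In this case (i) and (ii) give
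\begin{equation}\label{eq:Hconv}
H_{Y_k}(y_k,r)\to H_h(y,r)\qquad\text{if }u_k(y_k)\to y\text{ and }|y|+r<R .
\end{equation}

\begin{lem}\label{lem:comm}
For $\varphi\in C_c^\infty(\RR^n;\RR^n)$ we have
\[
LT_k\varphi+T_k\Delta\varphi=W_k+\nabla^*W_k',
\]
where $W_k,W_k'$ are supported in $u_k^{-1}(\operatorname{supp}\varphi)$ and tend to $0$ in $L^2$. In particular, $\|(1+L)^{-1/2}(LT_k\varphi+T_k\Delta\varphi)\|_2\to0$.
\end{lem}

\begin{proof}
Put $f^a=\varphi^a\circ u_k$. Then
\[
LT_k\varphi=\sum_a\Big(-(\Delta f^a)e_a-\nabla_{\nabla f^a}e_a+\nabla^*(f^a\nabla e_a)\Big).
\]
Since $u_k$ is harmonic, $\Delta f^a=\sum_{b,c}(\partial_b\partial_c\varphi^a\circ u_k)\langle e_b,e_c\rangle$. The first claim now follows from (i). The second holds because $(1+L)^{-1/2}$ and $(1+L)^{-1/2}\nabla^*$ have norm at most $1$ on $L^2$.
\end{proof}

\begin{lem}[Harmonic approximation]\label{lem:cpt}
Let $Y_k$ be smooth vector fields that are bounded in $L^2(B_R(x_k))$ and satisfy $\sup_{B_R(x_k)}|LY_k|\to0$. Then a subsequence converges on $\BB_R$ to a harmonic function $h:\BB_R\to\RR^n$.
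\end{lem}

\begin{proof}
The function $w=(1+|Y_k|^2)^{1/2}$ satisfies $\Delta w\ge-|LY_k|\ge-w$ for large $k$. By the mean value inequality under a lower Ricci bound \cite[Chapter 5]{SC}, the $Y_k$ are uniformly bounded on $B_r(x_k)$ for each $r<R$. Caccioppoli's inequality
\[
\int\chi^2|\nabla Y_k|^2\le\int4|\nabla\chi|^2|Y_k|^2+2\chi^2|Y_k||LY_k|,
\]
with a cutoff function $\chi$, bounds $\nabla Y_k$ in $L^2(B_r(x_k))$.

Hence the functions $f_k^a=\langle Y_k,e_a\rangle$ are bounded in $H^1(B_r(x_k))$ for each $r<R$. Along a subsequence they converge, in the sense of (iii), to functions $h^a\in L^2_{loc}(\BB_R)$. For $\varphi\in C_c^\infty(\BB_R;\RR^n)$, Lemma \ref{lem:comm} gives
\[
\int\langle h,\Delta\varphi\rangle=\lim\int\langle Y_k,T_k\Delta\varphi\rangle=-\lim\int\langle LY_k,T_k\varphi\rangle=0 .
\]
So $h$ is harmonic, and in particular continuous. Finally,
\[
\Big|Y_k-\sum_af_k^ae_a\Big|\le|Y_k|\,\big\|(\langle e_a,e_b\rangle-\delta_{ab})_{a,b}\big\|,
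\]
because $AA^T$ and $A^TA$ have the same eigenvalues for a square matrix $A$. Together with (i) and (iii), this shows that $Y_k\to h$.
\end{proof}

\begin{lem}[Three ball inequality]\label{lem:three}
There is $\eta=\eta(n)>0$ with the following property. Let $\gamma\in\{\frac12,\frac32\}$, let $x$ be $(\eta,\rho)$-regular, and let $r\le\eta\rho$. Suppose that a smooth vector field $Y$ satisfies
\begin{equation}\label{eq:three}
H_Y(x,r/2)\ge2^{-\gamma}H_Y(x,r)>0,\qquad r^2\sup_{B_r(x)}|LY|\le\eta H_Y(x,r).
\end{equation}
Then \eqref{eq:three} holds with $2^{-j}r$ in place of $r$, for every integer $j\ge0$. Consequently $Y(x)\ne0$ if $\gamma=\frac12$, and $(Y(x),\nabla Y(x))\ne0$ if $\gamma=\frac32$.
\end{lem}

\begin{proof}
It suffices to pass from $r$ to $r/2$. The second inequality passes to $r/2$ because $\gamma<2$.

Suppose that the first one does not, for $\eta=1/k$ and every $k$. Rescale so that $r=1$ and $H_{Y_k}(x_k,1)=1$. The resulting sequence is flattening. Lemma \ref{lem:cpt} and \eqref{eq:Hconv} give a harmonic $h$ on $\BB_1$ such that $I(s)=H_h(0,s)^2$ satisfies
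\[
I(1)\le1,\qquad I(\tfrac12)\ge4^{-\gamma},\qquad I(\tfrac14)\le4^{-\gamma}I(\tfrac12).
\]
Expanding $h$ in homogeneous harmonic polynomials gives $I(s)=\sum_{d\ge0}c_ds^{2d}$ with $c_d\ge0$. Therefore
\[
\sum_dc_d(4^{-d}-4^{-\gamma})^2=I(\tfrac14)-2\cdot4^{-\gamma}I(\tfrac12)+4^{-2\gamma}I(1)\le0 .
\]
Since $\gamma$ is not an integer, all $c_d$ vanish. This contradicts $I(\frac12)>0$.

By iteration, $H_Y(x,2^{-j}r)\ge2^{-j\gamma}H_Y(x,r)$. On the other hand, $H_Y(x,s)=O(s)$ if $Y(x)=0$, and $H_Y(x,s)=O(s^2)$ if also $\nabla Y(x)=0$. This proves the last assertion.
\end{proof}

\begin{cor}\label{cor:zero}
Suppose that $Y_k\to h$ on $\RR^n$ and that $\sup_{B_R(x_k)}|LY_k|\to0$ for every $R$. If $y_k$ is $(\delta_k,\rho_k)$-regular, $u_k(y_k)\to y$ and $Y_k(y_k)=0$, then $h(y)=0$.
\end{cor}

\begin{proof}
If $h(y)\ne0$, then $H_h(y,r/2)>2^{-1/2}H_h(y,r)>0$ for some small $r$. By \eqref{eq:Hconv}, Lemma \ref{lem:three} applies at $y_k$ with $\gamma=\frac12$ for large $k$. It gives $Y_k(y_k)\ne0$.
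\end{proof}

Let $\Omega_k=\{z\in M_k:\Vol B_1(z)\ge\omega_n/2\}$. This set does not depend on the base point. By volume convergence, it contains $B_R(x_k)$ for each fixed $R$ and all large $k$.

\begin{lem}[Nearly affine fields of low frequency]\label{lem:affine}
Let $D_k\to\infty$. There are linear maps $S_k:\cP\to E_1(M_k)$ such that, for every $p\in\cP$,
\[
S_kp\to p\text{ on }\RR^n,\qquad\sup_{\Omega_k}|LS_kp|\to0,\qquad\|S_kp\|_{L^2(M_k\setminus B_{D_k}(x_k))}\to0 .
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $E_1(M_k)$, and fix $\varphi\in C_c^\infty(\RR^n;\RR^n)$. The operators $\Pi(1+L)^{1/2}$ and $L^{-1}(1-\Pi)(1+L)^{1/2}$ have norm at most $\sqrt2$. So Lemma \ref{lem:comm} gives
\begin{align}
\|L\Pi T_k\varphi+\Pi T_k\Delta\varphi\|_2&=o(1),\label{eq:low}\\
\|(1-\Pi)T_k\varphi\|_2&\le\|(1-\Pi)T_k\Delta\varphi\|_2+o(1).\notag
\end{align}
Applying each of these $n$ times, and using $\|L\Pi\|\le1$, we get
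\begin{equation}\label{eq:iter}
\|L^n\Pi T_k\varphi\|_2+\|(1-\Pi)T_k\varphi\|_2\le2\|\Delta^n\varphi\|_2+o(1).
\end{equation}

By \eqref{eq:heat} and the Cauchy--Schwarz inequality, $\Pi$ and $e^{-jL}$, $j\ge1$, map $L^2(M_k)$ to $L^\infty(\Omega_k)$ with norm at most $C$. Write $1=(1-e^{-L})^n+\sum_{j=1}^nb_je^{-jL}$, where the $b_j$ are signed binomial coefficients. Then
\[
\Pi T_k\varphi=(1-e^{-L})^n\Pi T_k\varphi+\sum_{j=1}^nb_j\big(e^{-jL}T_k\varphi-e^{-jL}(1-\Pi)T_k\varphi\big).
\]
The first term lies in $E_1$ and has $L^2$ norm at most $\|L^n\Pi T_k\varphi\|_2$. Since $e^{-jL}$ contracts $L^\infty$, \eqref{eq:iter} yields
\[
\sup_{\Omega_k}|\Pi T_k\varphi|\le C\big(\|\varphi\|_\infty+\|\Delta^n\varphi\|_2\big)+o(1).
\]
We apply this to $\Delta\varphi$. The field in \eqref{eq:low} lies in $E_1$, so it is uniformly small on $\Omega_k$, and we obtain
\begin{equation}\label{eq:sup}
\sup_{\Omega_k}|L\Pi T_k\varphi|\le C\big(\|\Delta\varphi\|_\infty+\|\Delta^{n+1}\varphi\|_2\big)+o(1).
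\end{equation}

Now fix $\chi\in C_c^\infty(\BB_2)$ with $\chi=1$ on $\BB_1$, and take $\varphi=\chi(\cdot/R)\,p$. As $R\to\infty$,
\[
\|\Delta\varphi\|_\infty=O(R^{-1}),\qquad\|\Delta^j\varphi\|_2=O(R^{1-2j+n/2}).
\]
So the main terms on the right of \eqref{eq:iter} and \eqref{eq:sup} tend to $0$. Define $S_kp=\Pi T_k(\chi(\cdot/R_k')\,p)$. Here $R_k'\to\infty$ so slowly that $3R_k'\le\min\{D_k,R_k\}$ and that the $o(1)$ terms still tend to $0$ for $p$ in a basis of $\cP$. The three claims follow from \eqref{eq:iter} and \eqref{eq:sup}.
\end{proof}

We can now prove the interpolation theorem.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Suppose that the theorem fails for $\delta=1/k$ and $\Lambda=k^2$, for every $k\ge2$. Rescale the counterexamples so that $\rho=k$. We obtain a flattening sequence $(M_k,g_k,x_k)$ for which $E=E_1(M_k)$. We pass to subsequences freely.

Let $S_k$ be given by Lemma \ref{lem:affine}. Every nonzero $p\in\cP$ satisfies $H_p(0,R/2)\ge\frac12H_p(0,R)>0$. The convergence in Lemma \ref{lem:affine} is uniform on the unit sphere of $\cP$. Hence, for each fixed $R\in2^{\ZZ}$ and all large $k$, the map $S_k$ is injective and
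\begin{equation}\label{eq:small}
\sup_{\Omega_k}|LY|\le o(1)\,H_Y(x_k,R)\qquad\text{uniformly for }Y\in S_k\cP .
\end{equation}
Moreover, every nonzero $Y\in S_k\cP$ satisfies \eqref{eq:three} at $x_k$ with $r=R$ and $\gamma=\frac32$. By Lemma \ref{lem:three},
\begin{equation}\label{eq:growth}
H_Y(x_k,r)\le(r/r')^{3/2}H_Y(x_k,r')\qquad\text{for }r'\le r\le R,\quad r,r'\in2^{\ZZ},
\end{equation}
and $(Y(x_k),\nabla Y(x_k))\ne0$. Since $\dim\cP=n+n^2$, statement (a) holds for large $k$.

So (b) must fail, at some points $y_k$. Put $d_k=d(x_k,y_k)>0$.

\emph{Case 1: $d_k$ is bounded.} Choose $r_k\in2^{\ZZ}$ with $r_k/2<d_k\le r_k$. The evaluation map at $x_k,y_k$ has rank less than $2n$. Its kernel in $S_k\cP$ therefore contains $m=n^2-n+1$ fields $Y_{k,1},\dots,Y_{k,m}$ that are orthonormal for $\fint_{B_{r_k}(x_k)}\langle\cdot,\cdot\rangle$. Fix $R\in2^{\ZZ}$ with $R\ge\sup r_k$. By \eqref{eq:small} and \eqref{eq:growth},
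\[
r_k^2\sup_{\Omega_k}|LY_{k,l}|\le o(1)\,r_k^2(R/r_k)^{3/2}\to0 .
\]
By \eqref{eq:growth} with $2^jR$ in place of $R$, we also have $H_{Y_{k,l}}(x_k,2^jr_k)\le2^{3j/2}$ for each $j\ge0$ and all large $k$.

Apply Lemma \ref{lem:cpt} to the flattening sequence $(M_k,r_k^{-2}g_k,x_k)$, with its own maps $u_k$. The fields $Y_{k,l}$ converge on $\RR^n$ to harmonic functions $h_1,\dots,h_m$. These are orthonormal on $\BB_1$ and satisfy $H_{h_l}(0,2^j)\le2^{3j/2}$ for all $j\ge0$, so they are affine. The points $u_k(y_k)$ converge to some $y$ with $\frac12\le|y|\le1$. By Corollary \ref{cor:zero}, every $h_l$ vanishes at $0$ and at $y$. But the affine maps vanishing at two distinct points form a space of dimension $n^2-n<m$, a contradiction.

\emph{Case 2: $d_k\to\infty$.} Apply Lemma \ref{lem:affine} with $D_k=d_k/2$ at the base points $x_k$ and $y_k$, and call the resulting maps $S_k$ and $S_k'$. Consider the fields $S_kb+S_k'b'$ with constant $b,b'\in\RR^n$. Since the evaluation map has rank less than $2n$, there are unit vectors $(b_k,b_k')\in\RR^{2n}$ such that $Y_k=S_kb_k+S_k'b_k'$ vanishes at $x_k$ and at $y_k$.

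We may assume that $(b_k,b_k')\to(b,b')$ and, by symmetry, that $b\ne0$. With respect to the base points $x_k$ we have $Y_k\to b$ on $\RR^n$. Also $\sup_{\Omega_k}|LY_k|\to0$. This contradicts Corollary \ref{cor:zero}.
\end{proof}

\section{Manifold Embedding by the Truncated VDM}\label{sec:emb}

Let $\delta$ and $\Lambda$ be as in Theorem \ref{thm:int}. One lemma connects that theorem to the tVDM.

\begin{lem}\label{lem:gram}
If $N\ge\dim E_{\Lambda\rho^{-2}}$, then $V_t^{N^2}$ is injective on the set of $(\delta,\rho)$-regular points, and it is an immersion at each of them.
\end{lem}

\begin{proof}
The span of $X_1,\dots,X_N$ contains $E=E_{\Lambda\rho^{-2}}$. So for $X\in E$, the function $|X|^2$ is a linear combination of the components of $V_t^{N^2}$. Let $x\ne y$ be regular points. Theorem \ref{thm:int}(b) gives $X\in E$ with $|X|^2(x)=0\ne|X|^2(y)$. For $0\ne\xi\in T_xM$, Theorem \ref{thm:int}(a) gives $X\in E$ with $X(x)=\nabla_\xi X=\xi$. Then $\xi(|X|^2)=2|\xi|^2\ne0$.
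\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
(a) Every point is $(\delta,\rho)$-regular. By the Bishop--Gromov inequality, $\Vol B_r(x)\ge cr^n$ for $r=\rho/\sqrt\Lambda$. So \eqref{eq:count} gives $\dim E_{\Lambda\rho^{-2}}\le C\Vol(M)\rho^{-n}$. By Lemma \ref{lem:gram}, the tVDM is an injective immersion of a compact manifold.

(b) Here constants may depend on $n,D,v$. By the Bishop--Gromov inequality, $\Vol(M)\le C$ and $\Vol B_r(x)\ge cr^n$ for $r\le1$.

We claim that there are $\epsilon,c_1>0$ with the following property: if $B_s(x)$ is $(n-1,\epsilon)$-symmetric and $s<1$, then $x$ is $(\delta,\rho)$-regular for all $\rho\le c_1s$. Indeed, a tangent cone of a noncollapsed limit space that splits off $\RR^{n-1}$ is $\RR^n$ \cite[Section 6]{CC97}. So, as $\epsilon\to0$, such balls converge after rescaling to the Euclidean unit ball. For fixed $c_1<1$ and small $\epsilon$, volume convergence then gives
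\[
\Vol B_{c_1s}(x)\ge(1-\tfrac\delta2)\,\omega_n(c_1s)^n .
\]
If $c_1$ was chosen small in terms of $n$ and $\delta$, the Bishop--Gromov inequality gives the claim.

Cover $M$ by boundedly many unit balls, and apply the theorem of \cite{CJN} with $r=\rho/c_1$. We find that, for $\rho<c_1$, the points that are not $(\delta,\rho)$-regular have volume at most $C\rho^2$. By \eqref{eq:count}, $\dim E_{\Lambda\rho^{-2}}\le C_1\rho^{-n}$.

Take $\rho=(C_1/N)^{1/n}$. If $\rho\ge c_1$, then $N$ is bounded and there is nothing to prove. Otherwise Lemma \ref{lem:gram} applies. The regular set is compact, so the tVDM embeds a neighborhood of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Choose $Q>1$ with $Q^{-n}\ge1-\delta$, and put $\rho=\min\{c(n,Q),\sqrt\delta\}\,\rho_0$. Then $\Ric\ge-\rho_0^{-2}\ge-\delta\rho^{-2}$. By \eqref{eq:ACvol}, Theorem \ref{thm:vol}(a) applies.
\end{proof}

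\section{Almost Isometry of the Truncated VDM}\label{sec:iso}

Theorem \ref{thm:iso} is invariant under scaling, so we take $t=1$ and assume that $\rho_0\ge\tau^{-1/2}$ is large. Put $q=4n$. We work in a chart \eqref{eq:AC} with $r\ge6$ and with $Q<2$ so close to $1$, depending on $n$, that the next lemma holds. The image of the chart contains $\BB_4$.

The Christoffel symbols are controlled only in $L^q$, so we do not estimate the components of the $X_i$ in $C^1$. We estimate the inner products $\langle X_i,X_j\rangle$, which have better regularity. We then compute the limit of the induced metric.

\begin{lem}\label{lem:W1q}
Every smooth vector field $X$ satisfies
\[
\|X\|_{W^{1,q}(\BB_2)}+\|\nabla X\|_{L^q(\BB_2)}\le C\big(\|X\|_{L^q(\BB_4)}+\|LX\|_{L^q(\BB_4)}\big),
\]
where the first norm is that of the coordinate components.
\end{lem}

\begin{proof}
Let $\Gamma_a$ be the matrices of Christoffel symbols. Then
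\[
-\sqrt{\det g}\;LY=(\partial_a+\Gamma_a)\big(\sqrt{\det g}\,g^{ab}(\partial_b+\Gamma_b)Y\big).
\]
Let $Y$ have compact support in $\BB_4$. We use \eqref{eq:AC} and the embeddings $W^{1,q}\subset L^\infty$ and $L^{q/2}\subset W^{-1,q}$. They show that the right side differs from $\sum_a\partial_a^2Y$ by at most $C(Q-1)\|Y\|_{W^{1,q}}$ in $W^{-1,q}$. For $Q$ close to $1$, the $W^{1,q}$ estimate for the Euclidean Laplacian therefore gives
\[
\|Y\|_{W^{1,q}}\le C\|\sqrt{\det g}\;LY\|_{W^{-1,q}} .
\]
Take $Y=\chi X$, where $\chi\in C_c^\infty(\BB_4)$ equals $1$ on $\BB_2$. We have
\[
L(\chi X)=\chi LX+2\nabla^*(d\chi\otimes X)+(\Delta\chi)X,
\]
and $\Delta\chi=g^{ab}\partial_a\partial_b\chi$ is bounded. Hence $\|\sqrt{\det g}\;L(\chi X)\|_{W^{-1,q}}\le C(\|X\|_{L^q(\BB_4)}+\|LX\|_{L^q(\BB_4)})$. This bounds the first norm. The second bound follows from $\nabla_aX=\partial_aX+\Gamma_aX$ and $W^{1,q}\subset L^\infty$.
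\end{proof}

\begin{lem}[Regularity and truncation]\label{lem:tail}
As $\ell^2$-valued maps on $\BB_1$,
\[
\|V_1\|_{C^{1,1/2}}\le C,\qquad\|V_1-V_1^{N^2}\|_{C^{1,1/2}}\le Ce^{-\lambda_{N+1}/4}.
\]
\end{lem}

\begin{proof}
Let $\mu\ge0$, and let $I$ be a finite set of indices with $\lambda_i\ge\mu$ for $i\in I$. By \eqref{eq:heat} with $r=\frac12$ and \eqref{eq:ACvol},
\begin{equation}\label{eq:S0}
\Big(\sum_{i\in I}e^{-\lambda_i}(1+\lambda_i)^2|X_i|^2\Big)^{1/2}\le Ce^{-\mu/4}.
\end{equation}
Apply Lemma \ref{lem:W1q} to $\sum_{i\in I}\pm e^{-\lambda_i/2}X_i$, raise to the power $q$, and average over all choices of signs. Khintchine's inequality and \eqref{eq:S0} give
\begin{equation}\label{eq:S1}
\Big\|\Big(\sum_{i\in I}e^{-\lambda_i}|\nabla X_i|^2\Big)^{1/2}\Big\|_{L^q(\BB_2)}\le Ce^{-\mu/4}.
\end{equation}

Let $F=\sum c_{ij}e^{-(\lambda_i+\lambda_j)/2}\langle X_i,X_j\rangle$ be a finite sum with $\sum c_{ij}^2\le1$, in which $i$ ranges over $I$. We have
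\[
\Delta\langle X_i,X_j\rangle=2\langle\nabla X_i,\nabla X_j\rangle-(\lambda_i+\lambda_j)\langle X_i,X_j\rangle .
\]
Use the Cauchy--Schwarz inequality with \eqref{eq:S0} and \eqref{eq:S1}, taking $\mu=0$ for the sum over $j$. This bounds $F$ and $\Delta F$ in $L^{2n}(\BB_2)$ by $Ce^{-\mu/4}$.

In harmonic coordinates $\Delta=g^{ab}\partial_a\partial_b$, and the coefficients are uniformly H\"older continuous. The interior $W^{2,2n}$ estimate and the Sobolev embedding give $\|F\|_{C^{1,1/2}(\BB_1)}\le Ce^{-\mu/4}$. Taking the supremum over $(c_{ij})$ with $\mu=0$ proves the first bound. For the second, split the omitted pairs into $\{i>N\}$ and $\{i\le N<j\}$, and take $\mu=\lambda_{N+1}$.
\end{proof}

\begin{lem}\label{lem:limit}
As $\rho_0\to\infty$, we have $|dV_1(\xi)|^2\to n(4\pi)^{-n}$, uniformly over the manifolds and their unit tangent vectors $\xi$.
\end{lem}

\begin{proof}
Take any sequence of pointed manifolds with $\rho_0\to\infty$. Choose charts $u_k$ as in \eqref{eq:AC} about the base points, with $Q\to1$ and $r\to\infty$. They satisfy (i) and (ii) on balls whose radii tend to infinity slowly. So Lemma \ref{lem:comm} holds for them.

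For $\varphi,\psi\in C_c^\infty(\RR^n;\RR^n)$, put $m_k(s,\varphi)=\int\langle e^{-sL}T_k\psi,T_k\varphi\rangle$. Then $|m_k(s,\varphi)|\le\|\psi\|_2\|\varphi\|_2+o(1)$. Since $e^{-sL}T_k\psi$ is bounded in $H^1$, Lemma \ref{lem:comm} gives
\[
\partial_sm_k(s,\varphi)=m_k(s,\Delta\varphi)+o(1)\qquad\text{uniformly in }s\ge0 .
\]
By the Arzel\`a--Ascoli theorem, subsequential limits exist. Each has the form $\int\langle w(s),\varphi\rangle$, where $w$ is a weak solution of the Euclidean heat equation, bounded in $L^2$, with $w(0)=\psi$. Such a solution is unique, so $m_k(1,\varphi)\to\int\langle e^{\Delta}\psi,\varphi\rangle$.

The coordinate components of a field $X$ are $X^a=\langle X,e_a\rangle$. Thus we have shown that
\[
\sum_ie^{-\lambda_i}X_i^a(y)X_i^b(y')\to\delta^{ab}(4\pi)^{-n/2}e^{-|y-y'|^2/4}
\]
when tested against products of test functions. Apply Lemma \ref{lem:W1q} and \eqref{eq:S0} to $\sum c_ie^{-\lambda_i/2}X_i$ with $\sum c_i^2\le1$. This shows that the $\ell^2$-valued maps $(e^{-\lambda_i/2}X_i^a)_i$ are bounded in $C^{3/4}(\BB_2)$. So the convergence above is uniform on $\BB_1\times\BB_1$. By \eqref{eq:HS},
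\[
|V_1(y)-V_1(0)|^2\to2n(4\pi)^{-n}\big(1-e^{-|y|^2/2}\big)\qquad\text{uniformly on }\BB_1 .
\]
For a unit vector $\xi$ at the base point and $0<s<\frac12$, Lemma \ref{lem:tail} gives
\[
\big|dV_1(\xi)-s^{-1}(V_1(s\xi)-V_1(0))\big|\le Cs^{1/2}.
\]
Let $k\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Lemma \ref{lem:limit}, we can choose $\tau\le1$ so that $((4\pi)^n/n)^{1/2}|dV_1(\xi)|$ is within $\epsilon/2$ of $1$ for all unit vectors $\xi$. By Lemma \ref{lem:tail}, truncation changes this quantity by at most $\epsilon/2$ once $\lambda_{N+1}\ge\mu:=C\log(1/\epsilon)$. We may assume that $\mu\ge1$. By \eqref{eq:count} and \eqref{eq:ACvol}, $\lambda_{N+1}\ge\mu$ whenever $N\ge CV\mu^{n/2}$. Finally, $\Psi$ is an embedding by Theorem \ref{thm:emb}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Thin tori}
The first example is the standard one from the scalar case; compare \cite{Po}.

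\begin{prop}\label{prop:tori}
If $V\ge(2i_0)^n$, there is a flat torus with injectivity radius $i_0$ and volume $V$ on which $V_t^{N^2}$ is not injective for any $N\le c(n)Vi_0^{-n}$.
\end{prop}

\begin{proof}
Take $\RR^n/(2i_0\ZZ\times\ell\ZZ^{n-1})$ with $2i_0\ell^{n-1}=V$, so that $\ell\ge2i_0$. The eigenvector fields with $\lambda<\pi^2/i_0^2$ do not depend on the first coordinate. Their number is
\[
n\,\#\{m\in\ZZ^{n-1}:|m|<\ell/(2i_0)\}\ge c(n)Vi_0^{-n}.\qedhere
\]
\end{proof}

\subsection{Noncollapsed manifolds}
To prove Theorem \ref{thm:counter}, we construct circle actions with a bounded generator and an orbit of large finite isotropy. The first lemma explains why this suffices.

\begin{lem}\label{lem:weights}
Let $\RR/2\pi\ZZ$ act isometrically on $M^n$, with generator $K$ satisfying $|K|\le1$. Suppose that $x_0$ is fixed by the subgroup $\ZZ_m$, where $m>2(2+\sqrt n)\sqrt\mu$. Then $\langle X,Y\rangle$ is constant on the orbit of $x_0$ for all $X,Y\in E_\mu$. So is every eigenfunction of $-\Delta$ with eigenvalue at most $\mu$.
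\end{lem}

\begin{proof}
The circle acts orthogonally on $E_\mu$ by pullback, with generator $X\mapsto[K,X]=\nabla_KX-\nabla_XK$. Integration by parts gives
\[
\int\langle[K,X],Y\rangle=\int\langle\nabla_KX,Y\rangle+\big\langle K,\nabla_XY+(\dv X)Y\big\rangle .
\]
So this generator has norm at most $(2+\sqrt n)\sqrt\mu<m/2$ on $E_\mu$. It follows that $\theta\mapsto\langle X,Y\rangle(\theta\cdot x_0)$ is a trigonometric polynomial of degree less than $m$. It has period $2\pi/m$, so it is constant. For eigenfunctions $f$, argue in the same way with $\|Kf\|_2\le\sqrt\mu\,\|f\|_2$.
\end{proof}

Let $\Sigma=S^3\times S^3\subset\mathbb C^2\times\mathbb C^2$, with points $(z,w)$ and metric $h_0=|dz|^2+|dw|^2$. For $m\in\ZZ$, define a circle action on $\Sigma$ by
\[
A_m(\theta)(z,w)=\big(e^{im\theta}z_1,\ e^{i\theta}z_2;\ e^{i(m-1)\theta}w_1,\ e^{i\theta}w_2\big).
\]

\begin{lem}[A twist that can be iterated]\label{lem:twist}
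There are a diffeomorphism $\phi$ of $\Sigma$, a constant $c_0>0$ and a smooth family of metrics $h_s$, $s\ge0$, with the following properties.
\begin{itemize}
\item[(a)] $\phi\circ A_m(\theta)=A_{m+1}(\theta)\circ\phi$ for all $m$ and $\theta$.
\item[(b)] $h_m=(\phi^m)^*h_0$ for all integers $m\ge0$.
\item[(c)] Every $h_s$ is invariant under every $A_m$, has the same volume density as $h_0$, and satisfies $\Ric(h_s)\ge c_0h_s$.
\end{itemize}
\end{lem}

\begin{proof}
Define $U:S^3\to SU(2)$ by
\[
U(z)=\frac1{\sqrt{|z_1|^2+|z_2|^4}}\begin{pmatrix}z_2^2&z_1\\-\bar z_1&\bar z_2^2\end{pmatrix}.
\]
Put $J(\zeta_1,\zeta_2)=(\zeta_1,\bar\zeta_2)$ and $\phi(z,w)=(JU(z)w,\,z)$. Explicitly,
\[
\phi(z,w)=\left(\frac{(z_2^2w_1+z_1w_2,\ \ z_2^2\bar w_2-z_1\bar w_1)}{\sqrt{|z_1|^2+|z_2|^4}},\ (z_1,z_2)\right).
\]
Under $A_m$ these four coordinates have weights $m+1$, $1$, $m$, $1$. This proves (a).

Let $\alpha=U^{-1}dU$, an $\mathfrak{su}(2)$-valued $1$-form on $S^3$. For $\eta>0$ and $0\le\nu\le1$, set
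\[
h_{\eta,\nu}=\eta^{-1}\big(|dz|^2+\eta^2|dw+\nu\alpha w|^2\big).
\]
These metrics all have the volume density of $h_0$. With $\varrho=\diag(e^{i(m-1)\theta},e^{i\theta})$, we have
\[
U(e^{im\theta}z_1,e^{i\theta}z_2)=\diag(e^{i(m+1)\theta},e^{-i\theta})\,U(z)\,\varrho^{-1}.
\]
So $A_m(\theta)$ pulls $w$ back to $\varrho w$ and $\alpha$ back to $\varrho\alpha\varrho^{-1}$. Hence it preserves $h_{\eta,\nu}$.

The metric $h_{\eta,0}$ is a product of round spheres, and $h_{\eta,1}$ is its pullback under $(z,w)\mapsto(z,U(z)w)$. Both therefore have positive Ricci curvature, and $h_{1,1}=\phi^*h_0$.

For general $\nu$, the projection $(z,w)\mapsto z$ is a Riemannian submersion from $\eta h_{\eta,\nu}$ to the unit sphere. Its fibers are totally geodesic round spheres of radius $\eta$. We apply the formulas for the canonical variation \cite[9.59 and 9.70]{Be}. In an orthonormal frame for $\eta h_{\eta,\nu}$, the Ricci tensor has vertical block at least $2\eta^{-2}$, horizontal block $2+O(\eta^2)$, and mixed block $O(\eta)$, uniformly in $\nu$. So for some $\eta_0>0$, all the $h_{\eta_0,\nu}$ have positive Ricci curvature.

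For $0\le s\le1$, let $h_s=h_{\eta(s),\nu(s)}$ follow the three segments
\[
(\eta,\nu):\quad(1,0)\to(\eta_0,0)\to(\eta_0,1)\to(1,1).
\]
We use a smooth parametrization that is stationary near the corners and the ends. By compactness, $\Ric(h_s)\ge c_0h_s$ on $[0,1]$ for some $c_0>0$. Extend the family by $h_{s+1}=\phi^*h_s$. Then (b) holds. Property (c) persists because $\phi$ permutes the actions $A_m$ and preserves the volume density.
\end{proof}

The next lemma removes the tip of a thin cone over $(\Sigma,h_0)$ by a standard doubly warped product.

\begin{lem}\label{lem:core}
For every sufficiently small $\beta>0$, there is an $O(4)\times O(4)$-invariant metric on $S^3\times\RR^4$ with $\Ric\ge0$ which, outside a compact set, is equivariantly isometric to the end of the cone $dr^2+\beta^2r^2h_0$.
\end{lem}

\begin{proof}
We use the metric $dr^2+b(r)^2|dz|^2+a(r)^2|dw|^2$. Fix a smooth convex function $\vartheta$ on $[0,\infty)$ that vanishes near $0$ and has $\vartheta'=1$ on $[\frac14,\infty)$. Put $b=\frac12+\beta\vartheta$. Let $a$ be smooth and concave, equal to $\sin r$ on $[0,\frac13]$ and to $b$ on $[1,\infty)$. It is obtained by smoothing the single corner of $\min\{\sin r,b\}$ in $(\frac13,1)$. The metric is smooth at $r=0$. For $r\ge1$ it is the required cone, after a shift of $r$.

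On $\{r\le\frac13\}$ the metric converges smoothly, as $\beta\to0$, to the product of a round $S^3$ and a cap in the round $S^4$. So it has positive Ricci curvature there for small $\beta$.

For $r\ge\frac13$ we have $b'=\beta$, $a''\le0$, $0<a'\le\cos\frac13$ and $a\le b\le2a$. The eigenvalues of the Ricci tensor there are $-3a''/a\ge0$ and
\begin{align*}
-\frac{a''}a+2\frac{1-a'^2}{a^2}-3\frac{a'b'}{ab}&\ge\frac{2\sin^2\frac13-3\beta}{a^2},\\
2\frac{1-b'^2}{b^2}-3\frac{a'b'}{ab}&\ge\frac{2-2\beta^2-6\beta}{b^2}.
\end{align*}
The last two are positive for small $\beta$.
\end{proof}

With these lemmas we can construct the manifolds.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $\beta\le\frac18$ such that $24\beta^2\le c_0$ and Lemma \ref{lem:core} applies to $2\beta$. This number does not depend on $N$. Let $m\ge2$ be an integer, and let $\ell$ be large depending on $m$. Constants $C_m$ may depend on $m$ but not on $\ell$.

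\emph{Step 1: the neck.} This step follows the method of \cite[Lemma 2.1]{CN}. Fix smooth nonincreasing functions $\sigma$ and $\chi$ on $\RR$ such that
\begin{itemize}
\item $\sigma=1$ on $(-\infty,-2]$ and $\sigma=0$ on $[-1,\infty)$;
\item $\chi=2$ on $(-\infty,-3]$, $\chi'<0$ on $[-2,-1]$, and $\chi=1$ on $[-\frac12,\infty)$.
\end{itemize}
On $(0,\infty)\times\Sigma$, consider the $A_0$-invariant metric
\[
g=dr^2+f(r)^2h_{s(r)},\qquad s(r)=m\,\sigma\Big(\frac{\log r}\ell\Big),\qquad f(r)=\beta\int_0^r\chi\Big(\frac{\log r'}\ell\Big)dr' .
\]
Then $\beta r\le f\le2\beta r$, $\beta\le f'\le2\beta$ and $f''\le0$.

Write $h=h_{s(r)}$ and $B=\frac12h^{-1}\partial_rh$. The endomorphism $B$ is trace free, because the volume density of $h_s$ is constant. The level sets of $r$ have shape operator $f'/f+B$. For $\xi$ tangent to $\Sigma$, the Riccati, Codazzi and Gauss equations give
\begin{align*}
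\Ric(\partial_r,\partial_r)&=-6f''/f-|B|^2,\\
\Ric(\partial_r,\xi)&=(\dv_hB)(\xi),\\
\Ric|_{T\Sigma}&=f^{-2}\big(\Ric(h)-5f'^2\big)-f''/f-\partial_rB-6(f'/f)B .
\end{align*}
The last line is an identity of endomorphisms, with the index of $\Ric(h)$ raised by $h$.

Outside $e^{-2\ell}\le r\le e^{-\ell}$ we have $B=0$, and so $\Ric\ge0$. Inside this range,
\[
-\frac{f''}f\ge\frac c{\ell r^2},\qquad r|B|+r|\dv_hB|_h+r^2|\partial_rB|\le\frac{C_m}\ell .
\]
Consider $r^2\Ric$ in a $g$-orthonormal frame. Its radial entry is at least $c/\ell-C_m/\ell^2$. Its mixed entries are at most $C_m/\ell$ in absolute value. Its tangential block is at least
\[
\frac{c_0-20\beta^2}{4\beta^2}-\frac{C_m}\ell\ge1-\frac{C_m}\ell .
\]
Such a matrix is positive definite for large $\ell$. Hence $\Ric(g)\ge0$.

\emph{Step 2: the inner end.} For $r\le e^{-3\ell}$ we have $g=dr^2+4\beta^2r^2h_m$. By Lemma \ref{lem:twist}, $\phi^m$ identifies this region with the tip of the cone $dr^2+4\beta^2r^2h_0$, and carries the action $A_0$ to $A_m$. Replace a neighborhood of the tip by a sufficiently small rescaled copy of the compact part of the metric of Lemma \ref{lem:core}. The result is smooth and has $\Ric\ge0$.

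The circle action extends isometrically to the inserted piece $S^3\times D^4$, where it is the linear action $A_m$. The point $x_0=((1,0),0)\in S^3\times D^4$ has isotropy group $\ZZ_m$. Its orbit is a great circle in the totally geodesic round sphere $S^3\times\{0\}$, so it is a closed geodesic.

\emph{Step 3: the outer end.} For $r\ge e^{-\ell/2}$ we have $h=h_0$ and $f=\beta\tilde r$, where $\tilde r-r$ is a constant in $[0,e^{-\ell/2}]$. So for large $\ell$, the region $\tilde r\ge1$ is the cone $d\tilde r^2+\beta^2\tilde r^2h_0$.

Fix a smooth concave function $F$ on $[1,4]$ that equals $\tilde r$ on $[1,2]$ and is constant on $[3,4]$. Replace $f$ by $\beta F(\tilde r)$ for $1\le\tilde r\le4$. The formulas of Step 1 with $B=0$ show that $\Ric\ge0$ still holds. Cut at $\tilde r=4$ and take the double. We obtain a smooth metric $g_m$ on $S^3\times S^4$ with $\Ric\ge0$ and an isometric circle action. Let $M_m$ be its product with a fixed flat torus $T^{n-7}$, on which the circle acts trivially.

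\emph{Step 4: uniform bounds.} We make the piece inserted in Step 2 so small that its diameter, and the length of the generator $K$ on it, are at most $1$. On the rest of $\{r\le e^{-\ell}\}$ we have $|K|\le C_me^{-\ell}\le1$ for large $\ell$. For $r\ge e^{-\ell}$ the cross-section is $h_0$ and the action is $A_0$, so $|K|\le\sqrt2f\le4\sqrt2\beta\le1$. Thus $|K|\le1$ on $M_m$.

The region $\Omega=\{1<\tilde r<4\}\times T^{n-7}$ in one half of $M_m$ is the same Riemannian manifold for all $m$. Every point of $M_m$ lies within distance $5$ of the hypersurface $\tilde r=4$, which also does not depend on $m$. Hence $\diam(M_m)\le D$ and $\Vol(M_m)\ge v$, with $D$ and $v$ independent of $m$.

Given $N$, let $\mu$ be the larger of the $N$-th Dirichlet eigenvalues of $L$ and of $-\Delta$ on $\Omega$. By the min-max principle, the first $N$ eigenvalues of both operators on $M_m$ are at most $\mu$, for every $m$. Choose $m>2(2+\sqrt n)\sqrt\mu$ and apply Lemma \ref{lem:weights}.
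\end{proof}

\subsection{Open questions}
We do not know whether a lower Ricci bound, a diameter bound and a lower volume bound control the number of eigenvector fields when $2\le n\le6$. Our examples have no uniform upper Ricci bound, so they also leave open the noncollapsed class with $|\Ric|\le\kappa$. Proposition \ref{prop:tori} does not decide whether the dependence on $\kappa$ in Theorem \ref{thm:emb} is optimal when $\kappa i_0^2$ is large. Finally, the constant $C(n)$ comes from compactness arguments, and an explicit value would be useful in practice.

\end{document}
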